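\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\dv}{\operatorname{div}}
\def\P{\mathbb{P}}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\J{\mathcal J}

\title[Ulrich twisted tangent bundles]{Ulrich twisted tangent bundles on ball quotients\\ and in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lopez and Raychaudhury proved that $k\le n+1$ whenever $T_X(k)$ is Ulrich on a smooth variety of dimension $n$ with $2\le n\le 12$. We show that this bound is attained, by constructing infinitely many surfaces on which $T_X(3)$ is Ulrich. We also prove that $n<8k$ whenever $T_X(k)$ is Ulrich and $k\ge2$.
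\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $\E$ on a smooth $n$-dimensional variety $X\subseteq\P^N$ is Ulrich if $\E(-1),\ldots,\E(-n)$ have no cohomology. We are interested in the pairs $(n,k)$ for which the twisted tangent bundle $T_X(k)$ can be Ulrich.

On curves $k$ can be arbitrarily large \cite[Thm.~1]{lr}. For $n\ge2$, the only example with $k=0$ is the Veronese surface \cite{bmpt}. Lopez and Raychaudhury proved that the only one with $k=1$ is the quintic Del Pezzo surface embedded by $-2K$, that $k=2$ forces $n\le3$, and that
\begin{equation}\label{bound}
k\le n+1\quad\text{for } 2\le n\le 12
\end{equation}
\cite[Thms.~2, 3 and 4]{lr}. Related problems are studied in \cite{c,bgl,tw}. To our knowledge, these two surfaces are the only examples of dimension at least two in the literature. One might therefore expect that \eqref{bound} can be replaced by $k\le1$. This is false, and \eqref{bound} is optimal for surfaces.

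\begin{bthm}\label{main}
For every sufficiently large prime $p$ there is a smooth irreducible surface $X\subset\P^{29}$ of degree $2500p$ such that $T_X(3)$ is an Ulrich vector bundle.
\end{bthm}

This settles the case $(n,k)=(2,3)$, left open in \cite{lr}. By \cite[Prop.~6.2]{lr}, such a surface must be a ball quotient whose hyperplane class $H$ satisfies $3H\equiv2K_X$. Then $\chi(\O_X(H))=0$. So $H$ has to be special enough to be very ample, and yet general enough for $T_X(H)$ and $T_X(2H)$ to have no cohomology.

We start from a ball quotient of Hirzebruch \cite{hi}. A first order computation at one point of its Picard variety shows that a divisor of line bundles with sections is not contained in the locus where the required vanishings fail. We then choose thirty points of this divisor that differ by $p$-torsion. On a cyclic \'etale cover they give thirty sections of a single line bundle, and the Manin--Mumford theorem ensures that the vanishings survive. Surfaces of Hirzebruch's type were recently used by Anghel \cite{an} for the opposite purpose, namely to find embeddings without Ulrich bundles.

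Our second result bounds the dimension for every $k$. Such a bound was known for $k\le2$, by the results recalled above.

\begin{bthm}\label{dim}
Let $X\subseteq\P^N$ be a smooth irreducible variety of dimension $n$ and let $k\ge2$. If $T_X(k)$ is an Ulrich vector bundle, then $n\le 8k-1$.
\end{bthm}

We do not obtain a complete classification. In particular we do not decide the cases $k=2$, $n\in\{2,3\}$, nor whether \eqref{bound} holds for $n\ge13$, and we do not claim that Theorem \ref{dim} is sharp.

\section{Notation}

The ground field is $\C$. Line bundles are written additively, and pull-backs are often omitted. A sheaf is \emph{acyclic} if all its cohomology groups vanish. We fix a generator $\zeta$ of the group $\mu_5$ of fifth roots of unity.

For $j\in\{0,\ldots,4\}$ we set
$$\Pi_j=\{\alpha\in\{0,\ldots,4\}^3:\ \alpha_1+2\alpha_2+3\alpha_3\equiv j \pmod 5\}.$$
We write $|\alpha|=\alpha_1+\alpha_2+\alpha_3$, and abbreviate $(1,1,4)$ to $114$, and so on. A triple $\alpha$ is \emph{admissible} if all $\alpha_i\ge1$ and $|\alpha|\ge6$. A function $c:\Pi_j\to\C$ is \emph{balanced} if its sum over each of the fifteen subsets $\{\alpha_i=a\}$ is zero.

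\section{Generalities on abelian varieties}

The first lemma is the deformation theory of Green and Lazarsfeld \cite[\S1]{gl}, in the form that we need.

\begin{lemma}\label{first}
Let $Y$ be a smooth projective surface, let $P\to\Pic^0(Y)$ be a homomorphism of abelian varieties, and let $\F$ be a vector bundle with $\chi(\F)=h^2(\F)=0$. Set $h=h^0(\F)$. Near $0$, the set of $w\in P$ such that $\F(w)$ is not acyclic is the zero set of a holomorphic function of order at least $h$, whose term of degree $h$ is
$$\Phi_\F(v)=\det\big(v\cup{}:H^0(\F)\to H^1(\F)\big),\qquad v\in T_0P.$$
\end{lemma}
\begin{proof}
Near $0$, the cohomology of $\F(w)$ is the kernel and cokernel of an $h\times h$ matrix vanishing at $0$. Its derivative along $v$ is the cup product with $v$. Take the determinant.
\end{proof}

The second lemma will allow us to keep a whole torsion coset away from a given closed set.

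\begin{lemma}\label{mm}
Let $P$ be an abelian variety of dimension $m\ge2$, let $W\subset P$ be an irreducible ample divisor, and let $\Delta\subset P$ be a closed subset with $W\not\subseteq\Delta$. Then
$$\delta:W^m\to P^{m-1},\qquad \delta(w)=(w_2-w_1,\ldots,w_m-w_1)$$
is surjective. Moreover there is a closed subset $Z\subsetneq P^{m-1}$ such that, for all large primes $p$,
$$\delta(w)\in P[p]^{m-1}\setminus Z\quad\Longrightarrow\quad (w_1+P[p])\cap\Delta=\emptyset.$$
\end{lemma}
\begin{proof}
Any $m$ translates of $W$ meet, so $\delta$ is surjective. Its source and target have the same dimension, hence no proper closed subset of $W^m$ maps onto $P^{m-1}$. Consider the closed set
$$\Sigma=\{(\delta(w),t):\ w\in W^m,\ w_1+t\in\Delta\}\subseteq P^{m-1}\times P.$$
By Raynaud's theorem \cite{r}, its torsion points lie on finitely many torsion translates of abelian subvarieties, all contained in $\Sigma$. For large $p$, those translates that contain a $p$-torsion point are subgroups. We let $Z$ be the union of the projections of these subgroups. It remains to show that no abelian subvariety contained in $\Sigma$ maps onto $P^{m-1}$.

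Suppose that one does. By Poincar\'e reducibility there are an integer $e\ge1$ and a homomorphism $\varphi:P^{m-1}\to P$ with $(ex,\varphi(x))\in\Sigma$ for all $x$. That is,
\begin{equation}\label{each}
\text{for each $x\in P^{m-1}$ there is $w\in W^m$ with $\delta(w)=ex$ and $w_1+\varphi(x)\in\Delta$.}
\end{equation}
Write $ew_1+\varphi(\delta(w))=\sum_j\psi_j(w_j)$, where the $\psi_j$ are endomorphisms of $P$ with sum $e$. The closed set of $w$ for which this point lies in $e\Delta$ maps onto $P^{m-1}$, so it is $W^m$. Thus
$$\psi_1(W)+\cdots+\psi_m(W)\subseteq e\Delta\ne P.$$
If $\psi_j$ is not an isogeny, then $W$ meets all its non-empty fibers, so $\psi_j(W)=\psi_j(P)$. Since $\sum_j\psi_j(P)=P$, some $\psi_j$ is an isogeny. Then $\psi_j(W)$ is an irreducible ample divisor, so it has finite stabilizer. This forces $\sum_{l\ne j}\psi_l(W)$ to be a point. Hence $\psi_l=0$ for $l\ne j$, and $\psi_j=e$. Now in \eqref{each} we have $w_1+\varphi(x)=w_j$. So $\{w:w_j\in\Delta\}$ maps onto $P^{m-1}$, and $W\subseteq\Delta$, a contradiction.
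\end{proof}

\section{Hirzebruch's ball quotient}

Let $C$ be the plane quintic with affine equation $s^5+z^5=1$. Set $A=\O_C(1)=s^*\O_{\P^1}(1)$, and $p_\xi=(\xi,0)\in C$ for $\xi\in\mu_5$.

Let $S_6\subset(\P^1)^3$ be the closure of the torus $s_1s_2s_3=1$. It is a Del Pezzo surface of degree $6$, and the complement of the torus is the reduced divisor $B=\sum_i\{s_i=\infty\}$. By a \emph{line} of $S_6$ we mean one of the fifteen curves $\{s_i=\xi\}$, $\xi\in\mu_5$. On such a line $s_{i+1}$ is a coordinate (indices modulo $3$), and $B$ is met transversally at $s_{i+1}=0,\infty$. The lines meet each other only at the $25$ \emph{triple points}, where all $s_i\in\mu_5$.

Let $\overline Y\subset C^3$ be the preimage of $S_6$. It is smooth, except for one ordinary quintuple point over each triple point $x$. Blowing these up gives a smooth surface $Y$ with exceptional divisor $R=\sum_xR_x$. Each $R_x$ is a Fermat quintic with coordinates $(z_1:z_2:z_3)$. The group
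$$G=\{(s_i,z_i)\mapsto(a_is_i,b_iz_i):\ a_i,b_i\in\mu_5,\ a_1a_2a_3=1\}\cong\FF_5^5$$
acts on $Y$. The quotient is the quintic Del Pezzo surface $S_5$, and $Y\to S_5$ is the Kummer cover of exponent $5$ branched over the ten $(-1)$-curves.

We recall some facts about this cover, see \cite{hi} and \cite[\S5]{bc}. The group $G$ is generated by the inertia elements $\gamma_{ij}=\gamma_{ji}$ of the ten curves, $1\le i\ne j\le5$, and $\sum_{j\ne i}\gamma_{ij}=0$ for each $i$. The five conic bundles of $S_5$ lift to fibrations $f_i:Y\to C_i$ onto Fermat quintics. Here $f_1,f_2,f_3$ are the projections to $C$, while
$$f_4=(z_1:s_1z_2:s_1s_2z_3),\qquad f_5=(z_1:s_1s_3z_2:s_1z_3).$$
The map $(f_1,\ldots,f_5)$ is an embedding. The elements of $\operatorname{Aut}(S_5)=\mathfrak S_5$ lift to $Y$, and they permute the $f_i$ and the $\gamma_{ij}$ in the natural way.

Put $A_i=f_i^*\O_{C_i}(1)$ and $L=A_1+A_2+A_3-R$. Then $K_Y=3L$ by adjunction, $2L=\sum_{i=1}^5A_i$, and $5L$ is the pull-back of $-K_{S_5}$. So $L$ is ample, $L^2=625$, and $L$ has degree $50$ on the fibers of each $f_i$. Also $c_2(Y)=1875$. Thus $Y$ is a ball quotient with $\chi(\O_Y)=625$. Set
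$$J_i=\Pic^0(C_i),\qquad P=J_1\times\cdots\times J_5,\qquad \dim P=30.$$
A character of $G$ that occurs in $H^1(\O_{C_i})$ is trivial on $\gamma_{jl}$ exactly when $i\in\{j,l\}$. Therefore
\begin{equation}\label{disj}
\text{no character of $G$ occurs in two of the spaces } T_0J_i=H^1(\O_{C_i}).
\end{equation}
In particular the pull-back $P\to\Pic^0(Y)$ has finite kernel. For all $w\in P$, Riemann--Roch and Nakano vanishing give
$$\chi(2L+w)=0,\qquad \chi(\Omega^1_Y(L+w))=0,\qquad H^2(\Omega^1_Y(L+w))=0.$$

The divisors in the next lemma are familiar from Thomae's formula for cyclic covers \cite{n}.

\begin{lemma}\label{curve}
Let $\omega$ be a generator of $\mu_5$. For $q\in\mu_5$ put $E_q=\sum_{a=0}^4a\,p_{q\omega^a}$.
\begin{itemize}
\item[(i)] The class $\theta(\omega)=E_q-2A$ does not depend on $q$. Sections $u_q$ with divisors $E_q$ form a basis of $H^0(2A+\theta(\omega))$. They are eigenvectors for $z\mapsto\zeta z$, with distinct eigenvalues.
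\item[(ii)] $A+\theta(\omega)$ is acyclic.
\item[(iii)] $\theta(\omega)$ has order $5$, and $c\,\theta(\omega^c)=\theta(\omega)$ for $c$ prime to $5$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $E_{q/\omega}-E_q=\dv\big(z/(s-q\omega^4)\big)$. So the $E_q$ are linearly equivalent and the $u_q$ have distinct eigenvalues. At each $p_\xi$ the $u_q$ vanish to the orders $0,\ldots,4$, and they have no other zeros. Hence they trivialize $s_*(2A+\theta(\omega))$. This gives (i) and (ii). Now $\theta(\omega)\neq0$ by (ii), and (iii) follows from $5p_\xi\sim A$.
\end{proof}

\section{Cohomology at a special point}\label{special}

Fix a generator $\omega$ of $\mu_5$ and consider the $G$-invariant point
$$\tau=\tau(\omega)=(\theta(\omega),\theta(\omega^2),\theta(\omega^3),0,0)\in P.$$
By Lemma \ref{curve}(iii), the points $-\tau$ and $2\tau$ are of the same form, for other choices of $\omega$.

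Let $M$ be the exterior product of the three bundles $2A+\theta(\omega^i)$ on $C^3$. On $Y$ we have
$$2L+\tau=M-2R,\qquad L+\tau=M-R-B.$$
Since $M-\overline Y$ is acyclic on $C^3$, the $125$ products $U_q=u_{q_1}u_{q_2}u_{q_3}$, $q\in\mu_5^3$, form a basis of $H^0(Y,M)$. They are eigenvectors, with distinct characters, for the Galois group $G_0\subset G$ of $Y$ over $S_6$.

Given $q$, we \emph{label} the line $\{s_i=q_i\omega^{ia}\}$ by $\alpha_i=a$, where $0\le a\le4$. A triple point $x$ gets the label $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of the three lines through it. Near $R_x$, the section $U_q$ is $z^\alpha$ times a generator of $M$. The labels of the triple points run through $\Pi_j$, where $j=j(q)$ is defined by $\omega^jq_1q_2q_3=1$.

Let $r\in G_0$ be given by $z_i\mapsto\zeta^iz_i$. An eigenvector of $r$ with eigenvalue $\zeta^j$ is said to have \emph{weight} $j$. By the local form of $U_q$, we can lift $r$ to $M$ so that every $U_q$ has weight $j(q)$. The group $\widehat G$ of all lifts of elements of $G$ to $M$ is a central extension of $G$ by $\C^*$. For each $j$, it permutes transitively the $25$ subspaces $\C U_q$ with $j(q)=j$.

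For $i=4,5$, let $v_\alpha\in H^1(\O_{C_i})$, $|\alpha|=2$, be the basis dual to the monomial basis of $H^0(K_{C_i})=H^0(\O_{C_i}(2))$. These classes are eigenvectors for $G$, and $v_\alpha$ has weight $-(1+\alpha_1+2\alpha_2+3\alpha_3)$. Since $f_i$ maps $R_x$ to $C_i$ by a diagonal matrix,
\begin{equation}\label{pair}
{v_\alpha}_{|R_x}\cup z^\alpha\ne0\quad\text{in } H^1(\O_{R_x}(2)).
\end{equation}

\begin{lemma}\label{sections}
The bundle $2L+\tau$ is globally generated. The space $H^0(2L+\tau)$ is an irreducible $\widehat G$-module of dimension $25$ and weight $4$. For $i=4,5$, the cup product with the weight $0$ class $v_{020}\in H^1(\O_{C_i})$ is injective on it.
\end{lemma}
\begin{proof}
The section $U_q$ vanishes to order $|\alpha|$ along $R_x$, and $\Pi_4$ is the only $\Pi_j$ without a triple with $|\alpha|\le1$. So the $U_q$ with $j(q)=4$ form a basis, and irreducibility follows. As $q$ varies, a given triple point takes every label in $\Pi_4$. In particular the restrictions to $R_x$ include $z_1z_3$ and $z_2^2$, which have no common zero on $R_x$. A point outside $R$ lies over at most one line, which we can label by $0$. This proves global generation. Finally, the kernel of $v_{020}$ is $\widehat G$-invariant, and it is a proper subspace by \eqref{pair}.
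\end{proof}

\begin{lemma}\label{slice}
Let $i\in\{4,5\}$ and let $G_i\subset G$ be the subgroup acting trivially on $C_i$. Then $R^1f_{i*}(2L+\tau)=0$ and
$$f_{i*}(2L+\tau)=\bigoplus_{l=1}^5V_l\otimes N_l.$$
Here the $V_l$ are irreducible $5$-dimensional projective representations of $G_i$. The $N_l$ are distinct line bundles of degree $5$ with $h^0(N_l)=1$, and $G$ permutes them transitively.
\end{lemma}
\begin{proof}
Let $F$ be the fiber of $f_i$ over a point whose first coordinate is zero. It is reduced and has two kinds of components. Those over $B$ are mapped isomorphically by $f_1$ and contracted by $f_2,f_3$. On them $L-\tau$ restricts to $A-\theta(\omega)$. Those over a line $\{s_1=\xi\}$ are contracted by $f_1$ and mapped isomorphically by $f_2$ and $f_3$. On them $s_3=1/(\xi s_2)$, so $\theta(\omega^3)$ on $C_3$ corresponds to $\theta(\omega^{-3})=\theta(\omega^2)$ on $C_2$, and $L-\tau$ restricts to $A-2\theta(\omega^2)$. By Lemma \ref{curve} and duality, $h^1((2L+\tau)_{|F})=h^0((L-\tau)_{|F})=0$. Hence $R^1f_{i*}(2L+\tau)$ is torsion, $H^2(2L+\tau)=0$, and $f_{i*}(2L+\tau)$ has rank $LF/2=25$.

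By Lemmas \ref{first} and \ref{sections}, $2L+\tau+w$ is acyclic for general $w\in J_i$. So $R^1f_{i*}(2L+\tau)=0$.

The commutator in $\widehat G$ defines an alternating pairing on $G$. By Lemma \ref{sections} its radical has index $25^2$ and contains $r$, so it is $\langle r\rangle$. The group $G_i$ has order $125$ and does not contain $r$, hence it is not isotropic. The radical of the pairing on $G_i$ is therefore a group $\langle g\rangle$ of order $5$. A lift of $g$ splits $f_{i*}(2L+\tau)$ into five eigenbundles, which $G$ permutes transitively because $g\notin\langle r\rangle$. Each has rank $5$. For a given eigenvalue of $g$, the preimage of $G_i$ in $\widehat G$ has a unique irreducible representation $V_l$ on which $\C^*$ acts by multiplication, and $\dim V_l=5$. So the eigenbundles have the form $V_l\otimes N_l$.

Generic acyclicity gives $\deg N_l=5$, and $h^0(2L+\tau)=25$ gives $h^0(N_l)=1$. If the $N_l$ were not distinct, they would be $G$-invariant. The divisor in $|N_l|$ would then be a $G$-orbit of five points, that is, the section by a coordinate line. This contradicts $h^0(N_l)=1$.
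\end{proof}

We turn to $\F=\Omega^1_Y(L+\tau)$. A rational section of $\F$ that is an eigenvector for $G_0$ has the form $U_q\beta$, with $\beta$ a rational $1$-form on $S_6$. Away from the lines, $U_q\beta$ is regular if and only if $\beta$ is regular and vanishes along $B$. Over the general point of a line the cover is totally ramified. There, $U_q\beta$ is regular if and only if $\beta$ is regular (when the label is $0$) or has at most a logarithmic pole (when the label is positive).

Suppose that, near a triple point $x$, the form $\beta$ has at most logarithmic poles along the lines. Put $t_i=\log(s_i/s_i(x))$, so that $t_1+t_2+t_3=0$. The forms
$$\beta_0=\frac{t_1dt_2-t_2dt_1}{t_1t_2t_3}\qquad\text{and}\qquad\frac{dt_1}{t_1}$$
are a basis of the logarithmic forms away from $x$. By Hartogs' theorem, $\beta=a\beta_0+b\,dt_1/t_1$ with $a,b$ holomorphic. We set $c_x=a(x)$, and we also write $c_\alpha$ when $x$ has label $\alpha$. The residue of $\beta_0$ along $t_i=0$ is $1/t_{i+1}$.

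Now suppose that $\beta$ has only logarithmic poles along the lines, and vanishes along $B$. Its residue $g_\ell$ along a line $\ell=\{s_i=\xi\}$ then vanishes at $s_{i+1}=0,\infty$. Therefore
\begin{equation}\label{res}
g_\ell=\sum_{x\in\ell}\frac{c_x\,s_{i+1}(x)}{s_{i+1}-s_{i+1}(x)}\qquad\text{and}\qquad\sum_{x\in\ell}c_x=0.
\end{equation}
So $c$ is balanced. It determines $\beta$, because $H^0(\Omega^1_{S_6})=0$.

\begin{lemma}\label{local}
Assume that $U_q\beta$ is a regular section of $\F$ near $R_x$, and let $\alpha$ be the label of $x$.
\begin{itemize}
\item[(i)] If $c_x\ne0$, then $\alpha$ is admissible.
\item[(ii)] If $|\alpha|=1$, then the residue along the line through $x$ with label $1$ vanishes at $x$.
\item[(iii)] If $\alpha=011$, let $g_2,g_3$ be the values at $x$ of the residues along $\alpha_2=1$ and $\alpha_3=1$. Then $(U_q\beta)_{|R_x}$ lies in the direct summand $N^*_{R_x/Y}(L+\tau)\cong\O_{R_x}(2)$ of $\F_{|R_x}$, and it equals $(g_2+g_3)z_2z_3$ up to a nonzero constant.
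\end{itemize}
\end{lemma}
\begin{proof}
The hypothesis says that $z^\alpha\beta$ is a regular section of $\Omega^1_Y$ vanishing along $R_x$. Note that $t_i$ is $z_i^5$ times a unit.

If $c_x\ne0$, then $\beta$ has a pole along all three lines, and its pull-back has a pole of order $5$ along $R_x$. This gives (i). In (ii), say $\alpha_i=1$. Modulo forms vanishing along $R_x$ we have $z_i\beta=5g_\ell(x)\,dz_i$, and $dz_i$ does not vanish along $R_x$. In (iii), the lowest order term of $z_2z_3\beta$ is $5(g_2z_3dz_2+g_3z_2dz_3)$. Write $z_i=ty_i$, where $t$ is a local equation of $R_x$. This term becomes $5t(g_2+g_3)y_2y_3\,dt$ modulo $t^2$. The conormal sequence of $R_x$ splits because $R_x$ is fixed pointwise by the automorphism $z_i\mapsto\zeta z_i$.
\end{proof}

Let $T'\subset T_0P$ be the sum of the eigenspaces of nonzero weight. The next proposition is the main point of the construction.

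\begin{prop}\label{key}
There is $v\in T'$ such that $v\cup{}:H^0(\F)\to H^1(\F)$ is injective.
\end{prop}
\begin{proof}
Let $H_j\subseteq H^0(\F)$ be the subspace of weight $j$. It is spanned by sections $U_q\beta$ with $j(q)=j$. For such a section, $c$ is a balanced function on $\Pi_j$ supported on admissible triples.

Let $j\in\{1,2,3\}$. The line $\alpha_j=1$ contains exactly two admissible triples, and it contains the triple with $|\alpha|=1$. By Lemma \ref{local}(ii), the residue along it has three zeros and at most two simple poles, so it is zero. Then $H_j=0$ by Lemma \ref{num}(i).

For $j\in\{0,4\}$, Lemma \ref{num} shows that each $q$ gives at most one section up to scalars. Hence $H_0$ and $H_4$ are zero or irreducible under $\widehat G$. So the cup product with a $G$-eigenvector is zero or injective on each of them.

\smallskip
\noindent\underline{Weight $0$.} Let $0\ne U_q\beta\in H_0$. By Lemma \ref{num}(iii) we may assume that $c_{114}=c_{441}=1$ and $c_{413}=c_{321}=-1$. At the point labelled $011$, formula \eqref{res} gives
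$$g_2+g_3=\Big(\frac1{\omega-1}-\frac1{\omega^4-1}\Big)+\Big(\frac1{\omega-1}-\frac1{\omega^2-1}\Big)=\frac{\omega^2+3\omega+1}{\omega^2-1}\ne0.$$
By Lemma \ref{local}(iii) and \eqref{pair}, the class $v_{011}\in H^1(\O_{C_4})$ is injective on $H_0$. It has weight $4$.

\smallskip
\noindent\underline{Weight $4$.} Let $0\ne\eta=U_q\beta\in H_4$, and let $\ell=\{s_2=\xi\}$ be the line labelled $\alpha_2=2$. By Lemma \ref{num}(ii), the function $c$ is nonzero at exactly two points of $\ell$, labelled $422$ and $123$. Let $u\in H^1(\O_{C_2})$ be the class of the principal part $z_2^{-2}$ at the single point $p_\xi$. It is a $G_0$-eigenvector of weight $1$. We claim that $u\cup\eta\ne0$.

Otherwise there is a rational section $\eta'$ of $\F$, regular outside $f_2^{-1}(p_\xi)$, such that $\eta'-z_2^{-2}\eta$ is regular near this fiber. Let $q'=(q_1,q_2\omega^4,q_3)$. Passing from $q$ to $q'$ lowers $\alpha_2$ by $2$ modulo $5$, and $j(q')=0$. We have $z_2^{-2}U_q=h(s_2)U_{q'}$, where $h$ is regular and nonzero at $\xi$. Taking a $G_0$-eigencomponent, we may assume that $\eta'=U_{q'}\beta'$.

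Then $\beta'$ has only logarithmic poles along the lines and vanishes along $B$. So it defines a balanced function $c'$ on $\Pi_0$. Apply Lemma \ref{local}(i) to $\beta'$ outside $\ell$, and to $\beta'-h\beta$ on $\ell$, whose new label is $0$. It shows that $c'$ is supported on the admissible triples together with $402$ and $103$, and that $c'_{402}=h(\xi)c_{422}\ne0$. This contradicts Lemma \ref{num}(iii) and proves the claim. Hence some $G$-eigencomponent $u'$ of $u$ is injective on $H_4$. It has weight $1$.

\smallskip
Take $v=v_{011}+u'$. For $\eta_0\in H_0$ and $\eta_4\in H_4$, the components of $v\cup(\eta_0+\eta_4)$ of weights $4$ and $0$ are $v_{011}\cup\eta_0$ and $u'\cup\eta_4$. So $v$ is injective.
\end{proof}

\section{Surfaces with $T_X(3)$ Ulrich}

Consider the open subset of $P$ where $H^2(2L+w)=0$. By Lemma \ref{slice} it contains $\tau+J_4$ and $\tau+J_5$. By Lemmas \ref{first} and \ref{sections}, the condition $H^0(2L+w)\ne0$ defines a divisor in it, which passes through $\tau$ with multiplicity at most $25$. Let $\mathcal C$ be the set of irreducible components of the closure of this divisor. Since $2L=\sum A_i$, both $G$ and the lifts of $\mathfrak S_5$ act on $\mathcal C$. Set
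$$\Delta=\{w\in P:\ \Omega^1_Y(L-w)\text{ or }\Omega^1_Y(L+2w)\text{ is not acyclic}\}.$$
For $i\in\{4,5\}$ and $N_l$ as in Lemma \ref{slice}, let $\Theta_l=\{\tau+w:\ w\in J_i,\ H^0(N_l+w)\ne0\}$. These are translates of the theta divisor of $J_i$, and they contain $\tau$.

\begin{lemma}\label{comp}
Every $W\in\mathcal C$ is $G$-invariant and ample, contains all the $\Theta_l$, and is not contained in $\Delta$.
\end{lemma}
\begin{proof}
Let $\mathcal C_i\subseteq\mathcal C$ be the set of components that are not invariant under translation by $J_i$. Let $i\in\{4,5\}$. By Lemma \ref{slice}, the union of all components meets $\tau+J_i$ in $\bigcup_l\Theta_l$. A member of $\mathcal C_i$ meets every translate of $J_i$, so it contains some $\Theta_l$, and hence $\tau$. Conversely, a component through $\tau$ does not contain $\tau+J_i$, so it belongs to $\mathcal C_i$. Thus $\mathcal C_4=\mathcal C_5$. By symmetry all the $\mathcal C_i$ coincide, so they equal $\mathcal C$. Hence every component contains $\tau$, and $|\mathcal C|\le25$.

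Suppose that $G$ acts nontrivially on $\mathcal C$. To each nontrivial orbit attach the $\FF_5$-space of characters of $G$ that vanish on its stabilizer. Either we get a single plane, or we get at most five lines. In both cases $\mathfrak A_5$ permutes these spaces. It acts trivially on the plane, since it does not embed in $\mathrm{GL}_2(\FF_5)$. In the second case one of the lines is fixed by a subgroup $\mathfrak A_4$, which acts trivially on it. So there is a nonzero character $\chi:G\to\FF_5$ fixed by the even permutations of $\{1,\ldots,4\}$. Write $\chi(\gamma_{i5})=a$ and $\chi(\gamma_{ij})=b$ for $i,j\le4$. The relations give $4a=a+3b=0$, so $\chi=0$, a contradiction.

Thus $W$ is $G$-invariant, and so it contains all the $\Theta_l$. If $W$ were not ample, its stabilizer under translations would have positive dimension. By $G$-invariance and \eqref{disj}, this stabilizer would meet some $J_i$ in positive dimension. By symmetry we may take $i=4$. This is impossible, since $W\cap(\tau+J_4)=\bigcup_l\Theta_l$ is ample.

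Finally we compare $W$ and $\Delta$ at $\tau$. By Lemma \ref{sections}, both $H^0(2L+\tau)$ and $H^1(2L+\tau)$ have pure weight $4$. So the nonzero form $\Phi_{2L+\tau}(v)$ depends only on the weight $0$ component of $v$. The initial form of an equation of an analytic branch of $W$ at $\tau$ is a nonconstant factor of it, and therefore vanishes on $T'$. On the other hand, apply Lemma \ref{first} and Proposition \ref{key} to $-\tau$ and $2\tau$. They show that $\Delta$ is defined near $\tau$ by a function whose initial form does not vanish identically on $T'$. So the equation of the branch does not divide this function, and $W\not\subseteq\Delta$.
\end{proof}

Fix $W\in\mathcal C$. Let $W^\circ\subseteq W$ be a smooth, $G$-invariant, dense Zariski open subset on which $h^0(2L+w)$ is constant. Then
$$\mathcal T=\{(w,\sigma):\ w\in W^\circ,\ 0\ne\sigma\in H^0(2L+w)\}$$
is a connected complex manifold. Let $\overline{\mathcal T}$ be the closure of the set of pairs $(w,\dv\sigma)$ in the product of $P$ and the Hilbert scheme of divisors of $Y$. It is projective and $G$-invariant, and it maps onto $W$. We call the divisors that occur in it \emph{limit divisors}.

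\begin{lemma}\label{sep}
Let $x\in Y$. For every $y\ne x$ there is a limit divisor containing $x$ but not $y$. For every $0\ne e\in T_xY$ there is a limit divisor through $x$ whose local equation has nonzero derivative along $e$.
\end{lemma}
\begin{proof}
We claim that, for every $i$, every effective divisor $D$ of degree $5$ on $C_i$ and every $y\in Y$, there is a limit divisor $Q+f_i^*D$ with $Q\ge0$ and $y\notin Q$. Since $(f_1,\ldots,f_5)$ is an embedding, the claim implies the lemma.

Replacing $W$ by another member of $\mathcal C$, we may assume that $i=4$. We regard $V_l$ as a space of sections of $2L+\tau-f_4^*N_l$. For general $D$, the point $w=\tau+D-N_l$ lies in $\Theta_l\subset W$ and in no other $\Theta_{l'}$, and $h^0(D)=1$. So every divisor in $|2L+w|$ has the form $\dv(\phi)+f_4^*D$ with $\phi\in V_l$. At least one of them is a limit divisor. By properness, for \emph{every} $D$ there is $0\ne\phi\in V_l$ such that $\dv(\phi)+f_4^*D$ is a limit divisor. The set of these $\phi$ is invariant under $G_4$, so it spans $V_l$. Since $2L+\tau$ is globally generated, the spaces $V_1,\ldots,V_5$ have no common zero. This proves the claim.
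\end{proof}

The covers that we use have unbounded degree, so we need an embedding criterion that can be checked on $Y$ itself. Fix a real analytic Hermitian metric on $2L$, and give each $w\in P$ its flat unitary metric. The flat metric is unique up to a constant, which we choose real analytically in $w$.

\begin{lemma}\label{open}
There is a non-empty Euclidean open subset $\mathcal U\subseteq\mathcal T^{30}$ whose points $(w_j,\sigma_j)_{1\le j\le30}$ satisfy the following.
\begin{itemize}
\item[(i)] No three of the $\sigma_j$ have a common zero.
\item[(ii)] For $x\ne y$ in $Y$, the ratios $\|\sigma_j(x)\|/\|\sigma_j(y)\|$, over the $j$ with $\sigma_j(x)\neq0$ and $\sigma_j(y)\ne0$, are not all equal.
\item[(iii)] For $0\ne e\in T_xY$, the numbers $\partial\log\|\sigma_j\|^2(e)$, over the $j$ with $\sigma_j(x)\ne0$, are not all equal.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{sep} the family $\mathcal T$ has no base point. So (i) holds on a dense Zariski open set.

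For fixed $x\ne y$, the real analytic function $\|\sigma(x)\|^2/\|\sigma(y)\|^2$ takes arbitrarily small positive values, by Lemma \ref{sep}. So it is nonconstant, and its level sets in $\mathcal T$ have positive codimension. Hence the equality of ten such ratios is a condition of real codimension at least $9$. If (i) holds and (ii) fails, then ten ratios are equal for some $(x,y)$. Since $\dim_{\mathbb R}(Y\times Y)=8$, these tuples lie in the projection of a semianalytic subset of $\mathcal T^{30}\times Y\times Y$ of dimension less than $\dim_{\mathbb R}\mathcal T^{30}$. The projection is subanalytic of smaller dimension, so it is nowhere dense \cite{bm}.

The same argument applies to (iii). Here the function $\partial\log\|\sigma\|^2(e)$ is unbounded by Lemma \ref{sep}, and $\dim_{\mathbb R}\P(T_Y)=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{comp}, we can apply Lemma \ref{mm} to $W$ and $\Delta$, with $m=30$. The image of $\mathcal U$ under $\mathcal T^{30}\to W^{30}\xrightarrow{\delta}P^{29}$ contains a non-empty Euclidean open set $\mathcal V$. After shrinking, $\mathcal V$ misses $Z$, and the coordinates of each of its points are nonzero and distinct.

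The tuples $(a_2\lambda,\ldots,a_{30}\lambda)$, with $a_j\in\FF_p$ and $\lambda\in P[p]$, become equidistributed in the real torus $P^{29}$ as $p\to\infty$. Indeed, the average of a nontrivial character $(\chi_2,\ldots,\chi_{30})$ over them is the proportion of $\lambda$ killed by all the $\chi_j$, and this is at most $1/p$ for large $p$. So $\mathcal V$ contains such a tuple for every large prime $p$. We obtain a point $(w_j,\sigma_j)_j\in\mathcal U$ and a subgroup $\Lambda\subset P$ of order $p$ such that the $w_j$ are distinct elements of $w_1+\Lambda$, and
\begin{equation}\label{avoid}
(w_1+\Lambda)\cap\Delta=\emptyset.
\end{equation}

For large $p$ the group $\Lambda$ injects into $\Pic^0(Y)$. Let $\pi:X\to Y$ be the connected cyclic \'etale cover with $\pi_*\O_X=\bigoplus_{\lambda\in\Lambda}\O_Y(\lambda)$, and put $H=\pi^*(2L+w_1)$. Then $H^2=2500p$. Each $\pi^*(2L+w_j)$ is isometric to $H$, up to a constant. So the $\pi^*\sigma_j$ are sections of $H$, and they are eigenvectors of the deck group with distinct characters. By Lemma \ref{open}(i) they define a morphism $\iota:X\to\P^{29}$.

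Suppose that $\iota(x)=\iota(y)$. Then $\pi(x)=\pi(y)$ by Lemma \ref{open}(ii), so $y=gx$ for a deck transformation $g$. At least two of the sections are nonzero at $x$, and their characters agree on $g$. As $p$ is prime, $g=1$. Next, if $d\iota$ kills a tangent vector, so do the differentials of all the quotients $\pi^*\sigma_j/\pi^*\sigma_l$ defined there. By Lemma \ref{open}(iii) the vector is zero. Hence $\iota$ is an embedding.

Finally, $T_X(H)$ is Serre dual to $\Omega^1_X(K_X-H)$, and $T_X(2H)\cong\Omega^1_X(2H-K_X)$. Since $\pi$ is \'etale and $p$ is odd,
$$\pi_*\Omega^1_X(K_X-H)=\bigoplus_{w\in w_1+\Lambda}\Omega^1_Y(L-w),\qquad
\pi_*\Omega^1_X(2H-K_X)=\bigoplus_{w\in w_1+\Lambda}\Omega^1_Y(L+2w).$$
Both are acyclic by \eqref{avoid}. Thus $T_X(H)$ and $T_X(2H)$ are acyclic, that is, $T_X(3)$ is Ulrich.
\end{proof}

\section{$T_X(k)$ Ulrich in high dimension}

Let $H$ be the hyperplane class of $X\subseteq\P^N$. If $n\ge2$ and $T_X(k)$ is Ulrich, then by \cite[Lemmas 4.3(ii), 4.6 and 4.2(v)]{lr} we have
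\begin{gather}
\mu:=\frac{-K_XH^{n-1}}{H^n}=\frac{n(n+1-2k)}{n+2},\label{slope}\\
\Omega^1_X(K_X+(n+1-k)H)\ \text{is globally generated},\label{gg}\\
H^0(K_X+jH)=0\quad\text{for } j\le n-k-1.\label{van}
\end{gather}
For large $n$ we will contradict \eqref{van}. Step 1 below follows ideas of \cite{bsw}.

\begin{proof}[Proof of Theorem \ref{dim}]
Assume that $n\ge8k$. Then $\mu>n-2k-1\ge 2n/3$.

\smallskip
\noindent\underline{Step 1: a fibration.} Let $\nu$ be the least real number such that $D=K_X+\nu H$ is nef. Then $\nu\ge\mu>(n+1)/2$. By the cone theorem there is an extremal ray $\rho$ with $D\cdot\rho=0$, spanned by a rational curve of anticanonical degree at most $n+1$. This curve must be a line, so $\nu$ is an integer. Restricting \eqref{gg} to the line gives $n+1-k-\nu\ge2$. Thus
\begin{equation}\label{nu}
6k\le n-2k\le\nu\le n-k-1,\qquad \nu-\mu<k.
\end{equation}

Apply the Miyaoka--Mori theorem \cite[II.5.8]{k} to a curve section through a very general point of $X$. It gives a rational curve $\Gamma$ through that point with
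$$-K_X\Gamma\le n+1,\qquad D\Gamma\le 2n\,\frac{\nu-\mu}{\mu}<3k.$$
If $H\Gamma\ge2$, then $D\Gamma\ge2\nu-n-1\ge4k-1$, which is impossible. So $\Gamma$ is a free line, with $-K_X\Gamma\ge\nu-3k+1$.

Through every point of $X$, the deformations of $\Gamma$ sweep out a cone of dimension at least $\nu-3k$. All curves on this cone are numerically proportional to $\Gamma$. A nontrivial fiber of the contraction $f:X\to X'$ of $\rho$ has dimension at least $\nu-1$ \cite{w2}. Since
$$(\nu-3k)+(\nu-1)-n\ge n-7k-1\ge1,$$
such a fiber shares a curve with one of the cones. Hence $[\Gamma]\in\rho$, and $f$ is of fiber type.

Let $F$ be a general fiber, so that $K_F=-\nu H_{|F}$. Put $b=\dim X'$, $m=\dim F$ and $c=m+1-\nu\ge0$. We have $b\ge1$ by \eqref{van}, and $b+c=n+1-\nu\le2k+1$. In particular $\nu\ge3c$.

\smallskip
\noindent\underline{Step 2: the span of $F$.} Let $e$ be the codimension of $F$ in its linear span $\langle F\rangle$. We claim that $e\le2c$.

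Since $\nu>m/2+1$, the Fano manifold $F$ has Picard number one \cite{w1}, and $H_{|F}$ generates $\Pic(F)$. Since $\nu>(2m+1)/3$, two general points of $F$ are joined by a chain of at most two lines \cite[\S3.2]{hk}. So the cones of lines through these points, each of dimension $\nu-1$, meet. Their intersection has dimension at least $m-2c$, and it lies in both embedded tangent spaces. Terracini's lemma gives $\dim\Sec F\le m+2c<3m/2+1$. By Zak's theorem on linear normality \cite[Ch.~II]{z}, this inequality forces $\Sec F=\langle F\rangle$. The claim follows.

Next we show that the scheme $X\cap\langle F\rangle$ coincides with $F$ outside a closed set $Z$ with $\dim Z\le b+e-1$. Any other fiber of $f$ is disjoint from $F$, so it meets $\langle F\rangle$ in dimension at most $e-1$. This bounds the other components of $X\cap\langle F\rangle$. Now let $\sigma$ be a nonzero section of the trivial bundle $N_{F/X}\cong\O_F^{\oplus b}$. Where its image in $N_{\langle F\rangle/\P^N}$ vanishes, $\sigma$ is a nowhere zero section of $N_{F/\langle F\rangle}$. This bundle is ample of rank $e$, so that locus has dimension at most $e-1$. Let $[\sigma]$ vary in $\P^{b-1}$. We find that $T_xX\cap T_x\langle F\rangle=T_xF$ for all $x\in F$ outside a closed set of dimension at most $b+e-2$, as required.

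\smallskip
\noindent\underline{Step 3: conclusion.} We have
\begin{equation}\label{room}
2b+e+1\le 4k+3\le\nu.
\end{equation}
In particular $F\not\subseteq Z$. Let $\mathfrak a\subset\O_X$ be the ideal of $X\cap\langle F\rangle$, and let $\J=\J(\mathfrak a^b)$ be the multiplier ideal. Outside $Z$ it equals the ideal $\mathcal I_F$ of $F$. So $\J\subseteq\mathcal I_F$, and $\mathcal Q=\mathcal I_F/\J$ is supported on $Z$.

Since $\mathfrak a(H)$ is globally generated, Nadel vanishing \cite[\S9.4]{laz} gives $H^i(\J(K_X+jH))=0$ for $i>0$ and $j>b$. Together with Kodaira vanishing, \eqref{van} and \eqref{nu}, this shows that $\O_X(K_X+jH)$ and $\J(K_X+jH)$ are acyclic for $b<j\le\nu$. For these $j$ we get
$$\chi(\mathcal Q(K_X+jH))=-\chi(K_F+jH_{|F})=\begin{cases}0&\text{if } b<j<\nu,\\ -1&\text{if } j=\nu.\end{cases}$$
The left side is a polynomial in $j$ of degree at most $b+e-1$. By \eqref{room} it has at least $\nu-b-1\ge b+e$ zeros, so it vanishes identically. This contradicts its value at $\nu$.
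\end{proof}

\appendix
\section{A numerical lemma}

\begin{lemma}\label{num}
Let $c$ be a balanced function on $\Pi_j$.
\begin{itemize}
\item[(i)] Let $j\in\{1,2,3\}$. If $c$ is supported on admissible triples and vanishes on $\{\alpha_j=1\}$, then $c=0$.
\item[(ii)] Let $j=4$. If $c$ is supported on admissible triples, then it is a multiple of the function equal to $1$ at $422,243,134$, to $-1$ at $232,123,444$, and to $0$ elsewhere.
\item[(iii)] Let $j=0$. If $c$ is supported on the admissible triples together with $402$ and $103$, then it is a multiple of the function equal to $1$ at $114,332,223,441$, to $-1$ at $413,142,234,321$, and to $0$ elsewhere. In particular $c_{402}=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The table lists, for each $j$, all the triples allowed by the hypothesis, with the value of $c$ below each. The letters $a,b$ denote free parameters, and the zeros come from the hypothesis in (i). Every other value is forced by those to its left, through one of the equations $\sum_{\alpha_i=\mathrm{const}}c_\alpha=0$.
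{\small
$$\begin{array}{c|cccccccccccc}
j=1&133&144&312&214&334&323&421&231&443&242&432\\
&0&0&b&-b&b&-2b&2b&-2b&2b&-2b&b\\ \hline
j=2&314&412&124&141&331&342&222&423&233&434&244\\
&0&0&b&-b&b&-b&b&-2b&2b&2b&2b\\ \hline
j=3&241&431&132&143&333&213&414&442&224&322&344\\
&0&0&b&-b&-b&2b&-2b&2b&-2b&2b&-b\\ \hline
j=4&411&313&341&324&422&232&243&123&134&433&444\\
&b&-b&-b&2b&a&-a&a&-a-2b&a+2b&-2b&b-a\\ \hline
j=0&402&103&114&413&142&332&234&223&424&321&441&343\\
&b&-b&a&-a&b-a&a-2b&2b-a&a-2b&-2b&4b-a&a-4b&-2b
\end{array}$$}
In the five rows, sum over $\{\alpha_1=2\}$, $\{\alpha_2=3\}$, $\{\alpha_3=2\}$, $\{\alpha_3=3\}$ and $\{\alpha_1=4\}$ respectively. Each sum is $\pm5b$. Hence $b=0$ in every case, and the lemma follows.
\end{proof}

\end{document}
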